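# Measurement channels and local decoders in identification via quantum channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colomer, Deppe, Boche and Winter arranged the identification capacities of a quantum channel into a chain whose lowest member, the simultaneous capacity, is at least the transmission capacity. They left open whether it can be larger, and pointed to measurement (qc-) channels as candidates.

We prove two matching converses, both for arbitrary entangled encodings. First, for every qc-channel, including rank-one measurements, the whole chain collapses to the single-letter Holevo capacity. Secondly, for an arbitrary quantum channel, the best rate attainable with finite-range decoders is exactly the transmission capacity. These decoders include product measurements, block measurements and constant-depth circuits on a line. Both results follow from a classical sampling theorem, which describes an output distribution up to a relative entropy that does not grow with the block length. They are weak converses with an explicit dependence on the errors. The case of an arbitrary collective measurement on a general channel remains open.

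## 1 Introduction

A discrete memoryless channel $W$ can carry about $2^{nC(W)}$ messages in $n$ uses, where $C(W)$ is Shannon's capacity [1]. Ahlswede and Dueck [2] considered a receiver who only has to decide whether the message sent is one of his choosing. For this task, called *identification*, the largest number $N(n,\lambda_1,\lambda_2)$ of messages with errors $\lambda_1,\lambda_2$ of first and second kind is doubly exponential in $n$. Logarithms are binary throughout.

**Theorem 1 ([2, 3]).** *For $\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2<1$,*
$$\lim_{n\to\infty}\tfrac1n\log\log N(n,\lambda_1,\lambda_2)=C(W).$$

The converse can be proved by *resolvability*: every output distribution is close to one generated by about $2^{nC(W)}$ input words, and each word has a short description. For a quantum channel the second half of this argument fails, because even one entangled input has exponentially many parameters.

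The difficulty is already present when the channel is a measurement, so that its output is classical. For a rank-one measurement, the outputs cannot be approximated accurately at any rate below the logarithm of the input dimension (Proposition 16). Measurement channels are also the candidates named by Colomer, Deppe, Boche and Winter [4], following [5], for separating Löber's simultaneous identification capacity [6] from the transmission capacity.

In the present paper we show that no measurement channel gives such a separation. The idea is that a converse does not need accurate approximation. It is enough to describe the outputs up to a large but *constant* relative entropy, and this is possible at every rate above the transmission capacity.

In Section 2 we recall the definitions and known bounds, and introduce local decoders. In Section 3 we prove the sampling theorem that supplies the descriptions. In Section 4 we derive the two main results: the identification capacities of all qc-channels (Theorem 12), and the capacity of any quantum channel under local decoding (Theorem 13). Section 5 contains examples, and Section 6 concludes.

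## 2 Identification codes for quantum channels and known bounds

All Hilbert spaces are finite-dimensional and all measurements (POVMs) have finitely many outcomes. For a channel $\mathcal N:A\to B$, let $\chi(\mathcal N)$ be its Holevo capacity. The transmission capacity is $C(\mathcal N)=\sup_\ell\frac1\ell\chi(\mathcal N^{\otimes\ell})$ [7].

A *qc-channel* has the form $\mathcal M(\rho)=\sum_{y\in\mathcal Y}(\operatorname{Tr}\rho M_y)\,|y\rangle\langle y|$ for a POVM $(M_y)$. We regard its outputs as probability distributions. With $D$ the relative entropy, its Holevo capacity is [8]
$$\chi(\mathcal M)=\min_q\max_\rho D(\mathcal M(\rho)\|q).\tag{1}$$

**Definition 2 ([4, 6]).** An $(n,N,\lambda_1,\lambda_2)$*-ID code* for $\mathcal N$ consists of states $\rho_j$ on $A^n$ and operators $0\le E_j\le\mathbb 1$ on $B^n$, for $j\in[N]$, such that
$$\operatorname{Tr}\mathcal N^{\otimes n}(\rho_j)E_j\ge1-\lambda_1,\qquad \operatorname{Tr}\mathcal N^{\otimes n}(\rho_{j'})E_j\le\lambda_2\quad(j'\ne j).$$
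It is *simultaneous* if all $E_j$ are sums of elements of one POVM. It has a *zero-entropy encoder* if all $\rho_j$ are pure.

The capacity of a class of codes is $\inf_{\lambda_1,\lambda_2>0}\liminf_n\frac1n\log\log N$, where $N$ is the largest code size in the class. We write $C_{\rm ID}$ for unrestricted codes, and use the superscripts "sim" and "0" for the two restrictions.

**Theorem 3 (Colomer, Deppe, Boche and Winter [4]).** *For every channel,*
$$C_{\rm ID}(\mathcal N)\ge C^0_{\rm ID}(\mathcal N)\ge C^{\rm sim}_{\rm ID}(\mathcal N)=C^{\rm sim,0}_{\rm ID}(\mathcal N)\ge C(\mathcal N).\tag{2}$$

Converses at rate $C(\mathcal N)$ are known when the inputs have short descriptions. This covers cq-channels [9], and simultaneous codes whose states lie in the convex hull of $2^{2^{o(n)}}$ fixed states [5, 6]. For unrestricted inputs there are the general bounds
$$C^{\rm sim}_{\rm ID}(\mathcal N)\le\log\min\{|A|,|B|\},\qquad C_{\rm ID}(\mathcal N)\le C_E(\mathcal N),\tag{3}$$
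where $C_E$ is the entanglement-assisted capacity. The first is due to Atif, Pradhan and Winter [10]. The second is due to Singh [11], who also showed that it can be strict. By a coding theorem of Hayden and Winter [12], it is tight whenever an input attaining $C_E$ has positive coherent information.

Ye, Bergh and Datta [13] restricted the decoder instead. They proved a strong converse at rate $C(\mathcal N)$ for the qubit depolarizing channel under complete product measurements. We shall treat every channel, and a larger class of decoders.

**Definition 4.** Let $w\ge0$ and $r\ge2$. An ID code has a *$(w,r)$-local decoder* if there are POVMs $(K^i_y)_{y\in[r]}$, for $i\in[n]$, such that:

- $K^i_y$ acts only on the outputs $B_l$ with $|l-i|\le w$;
- elements of different POVMs commute;
- each $E_j$ is the sum of $K^1_{y_1}\cdots K^n_{y_n}$ over some set of words $y^n$.

The corresponding capacity is denoted $C^{(w,r)}_{\rm ID}(\mathcal N)$.

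Such codes are simultaneous, and their POVMs may vary with $i$ and $n$. The case $w=0$ is that of product measurements. A nearest-neighbour unitary circuit of depth $w$ on a line, followed by single-site measurements with $r$ outcomes, gives a $(w,r)$-local decoder.

## 3 Distributions with bounded conditional divergence have short descriptions

This section is entirely classical. The only property of measurement outputs that we use is the following. We write $y_{-i}$ for the word $y^n$ with its $i$-th letter removed.

**Definition 5.** Distributions $p_1,\dots,p_N$ on $\mathcal Y^n$ form a *$c$-bounded family* if there are distributions $q_1,\dots,q_n$ on $\mathcal Y$ such that
$$D\big(p_j(\,\cdot\,|y_{-i})\,\big\|\,q_i\big)\le c$$
for all $i$, all $j$, and all $y_{-i}$ of positive probability under $p_j$.

Let $J$ be uniform on $[N]$, and let $Y^n$ have distribution $p_J$. For a function $Z$ of $J$, let $|Z|$ be its number of values.

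**Theorem 6.** *There is a universal constant $s_0$ with the following property. Let $p_1,\dots,p_N$ be a $c$-bounded family on $\mathcal Y^n$, let $b=\log|\mathcal Y|\ge1$, and let $s\ge s_0$ be an integer with $s^{4/3}\le n$. Then some function $Z$ of $J$ satisfies*
$$\log|Z|\le 2b(n+s)\,2^{(n+s)(c+5bs^{-1/3})},\qquad I(J;Y^n|Z)\le 8b\,s^{4/3}.$$

The second bound is independent of $n$ and $N$. To construct $Z$, we group the letters into blocks of length $s$ and select about $2^{sc}$ words for each block. Then $Z$ lists the rounded values of $p_J$ on a Hamming neighbourhood of the product of these selections.

The selection is a form of soft covering [3, 14]. The radius of the neighbourhood is found by a telescoping argument, in the spirit of the pinning lemma [15]. A related result is Austin's decomposition of measures with small dual total correlation [16], a quantity which is at most $nc$ here. His approximation is in transportation distance, whereas we need bounded relative entropy.

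We begin with some notation. Let $f\ge0$ and $Z$ be functions of $J$. With $\varphi(u)=u\log u$, put
$$\Phi_Z(f)=\mathbb E\,\varphi(\mathbb E[f|Z]),\qquad \operatorname{Ent}(f|Z)=\mathbb E\,\varphi(f)-\Phi_Z(f)=\mathbb E\Big[f\log\frac{f}{\mathbb E[f|Z]}\Big]\ge0.$$
Then
$$I(J;Y^n|Z)=\sum_{y^n}\operatorname{Ent}\big(p_J(y^n)\,\big|\,Z\big).\tag{4}$$
Write $L\preceq Z$ if $L$ is a function of $Z$, and say that $Z$ *refines* $L$. In that case define the *gain*
$$G(f;L,Z)=\operatorname{Ent}(f|L)-\operatorname{Ent}(f|Z).$$
For a list $\mathbf h=(h_1,\dots,h_a)$ of nonnegative functions of $J$ with sum $h$, put
$$S(\mathbf h|Z)=\Phi_Z(h)-\sum_x\Phi_Z(h_x).$$

**Lemma 7.** *Let $L\preceq Z$.*

*(a) The gain $G(f;L,Z)$ is nonnegative, positively homogeneous and subadditive in $f$. It does not decrease when $Z$ is refined.*

*(b) We have $0\le S(\mathbf h|Z)\le(\mathbb Eh)\log a$, and*
$$\sum_xG(h_x;L,Z)-G(h;L,Z)=S(\mathbf h|L)-S(\mathbf h|Z)\ge0.$$

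*Proof.* The gain equals $\mathbb E[u\log(u/v)]$ with $u=\mathbb E[f|Z]$ and $v=\mathbb E[f|L]$. Both $u$ and $v$ are linear in $f$, so the gain is homogeneous, and it is subadditive by the log-sum inequality. It is nonnegative by Jensen's inequality. Gains add along successive refinements, which gives monotonicity.

In (b), $S(\mathbf h|Z)$ is the expectation of $\mathbb E[h|Z]$ times the Shannon entropy of the probability vector $(\mathbb E[h_x|Z]/\mathbb E[h|Z])_x$. This gives its range. The identity follows from the definitions, and its sign from (a). ∎

**Definition 8.** A set $\mathcal F$ of distributions on $\mathcal X$ is *$(m,\eta)$-coverable* if there is a random variable $\omega$ with finitely many values, together with subsets $\mathcal C_\omega\subset\mathcal X$ of size at most $m$, such that the following holds. For each $F\in\mathcal F$ there are sub-probability vectors $F_\omega$, supported on $\mathcal C_\omega$, with
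$$\mathbb E_\omega F_\omega(x)\le F(x)\ \text{ for all }x,\qquad \mathbb E_\omega\sum_xF_\omega(x)\ge1-\eta.$$

The next lemma is the central step. Suppose that each entry of a random vector $(f_x)$ comes with its own sequence of increasingly detailed information about $J$. At stage $t$, we keep the current information only for $x\in\mathcal C_\omega$, and that of stage $t-1$ for the other entries. Apart from a slight shift of the weights, the loss *summed over all stages* is bounded. The reason is that the total $\sum_xf_x$ can be learned from the selected entries, while the proportions among the entries have bounded entropy.

**Lemma 9.** *Let $\mathcal F$ be $(m,\eta)$-coverable and let $\Lambda=|\mathcal X|$. Let $f_x=f\,F_J(x)$, where $f\ge0$ is a function of $J$ and every $F_j$ lies in $\mathcal F$. For each $x$, let $(Z^x_t)_{t\le k}$ be functions of $J$, indexed by integers, with $Z^x_{t-1}\preceq Z^x_t$. Define*
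$$Z^*_t=(Z^x_t)_{x\in\mathcal X},\qquad Z^\omega_t=\big(Z^*_{t-1},\,(Z^x_t)_{x\in\mathcal C_\omega}\big).$$
*Let $\alpha:\mathbb Z\to[0,1]$ be nondecreasing with $\sum_{t\le k}\alpha(t)<\infty$, and let $\alpha'(t)\ge(1-\eta)\alpha(t)+\eta\,\alpha(t+1)$. Then*
$$\mathbb E_\omega\sum_{t\le k}\alpha(t)\sum_x\operatorname{Ent}(f_x|Z^\omega_t)\le\sum_{t\le k}\alpha'(t)\sum_x\operatorname{Ent}(f_x|Z^x_t)+2(\mathbb Ef)\log(\Lambda+1).$$

*Proof.* Put
$$h^\omega_x=f\,(F_J)_\omega(x),\qquad e_x=f_x-\mathbb E_\omega h^\omega_x.$$
By Definition 8 these functions are nonnegative, with $\sum_xh^\omega_x\le f$ and $\sum_xe_x\le\eta f$. Adding one nonnegative entry to each list gives a list $\mathbf h^\omega$ with sum $f$ and a list $\mathbf e$ with sum $\eta f$. Neither list depends on $t$. Define
$$\kappa^\omega_t=S(\mathbf h^\omega|Z^*_{t-1})-S(\mathbf h^\omega|Z^*_t),\qquad \kappa'_t=S(\mathbf e|Z^*_{t-1})-S(\mathbf e|Z^*_t).$$
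By Lemma 7(b) these numbers are nonnegative, and telescoping gives
$$\sum_{t\le k}(\kappa^\omega_t+\kappa'_t)\le2(\mathbb Ef)\log(\Lambda+1).\tag{5}$$

Fix $t$. Abbreviate $g_Z(\cdot)=G(\,\cdot\,;Z^*_{t-1},Z)$ and $V_x=(Z^*_{t-1},Z^x_t)$. Both $V_x$ and $Z^\omega_t$ lie between $Z^*_{t-1}$ and $Z^*_t$ in the order $\preceq$. We have
$$\sum_xg_{Z^\omega_t}(f_x)\ \ge\ g_{Z^\omega_t}(f)\ \ge\ \sum_xg_{Z^\omega_t}(h^\omega_x)-\kappa^\omega_t\ \ge\ \sum_xg_{V_x}(h^\omega_x)-\kappa^\omega_t.\tag{6}$$
The first step is subadditivity. The second is Lemma 7(b), where we drop the gain of the added entry and use $S(\mathbf h^\omega|Z^\omega_t)\ge S(\mathbf h^\omega|Z^*_t)$. The third holds because $V_x\preceq Z^\omega_t$ for $x\in\mathcal C_\omega$, while $h^\omega_x=0$ for all other $x$.

Since $V_x$ does not depend on $\omega$, homogeneity and subadditivity give
$$\mathbb E_\omega\,g_{V_x}(h^\omega_x)\ge g_{V_x}(f_x)-g_{V_x}(e_x).\tag{7}$$
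Lemma 7 also bounds the uncovered part:
$$\sum_xg_{V_x}(e_x)\le\sum_xg_{Z^*_t}(e_x)\le\eta\,g_{Z^*_t}(f)+\kappa'_t\le\eta\sum_xg_{Z^*_t}(f_x)+\kappa'_t.\tag{8}$$

Let $U(t)=\sum_x\operatorname{Ent}(f_x|Z^*_t)$ and $R(t)=\sum_x\operatorname{Ent}(f_x|Z^x_t)$. Then
$$0\le U(t)\le\sum_x\operatorname{Ent}(f_x|V_x)\le R(t).$$
Average (6) over $\omega$, insert (7) and (8), and subtract the result from $U(t-1)$. This yields
$$\mathbb E_\omega\sum_x\operatorname{Ent}(f_x|Z^\omega_t)\le R(t)+\eta\big(U(t-1)-U(t)\big)+\mathbb E_\omega\kappa^\omega_t+\kappa'_t.$$
Now multiply by $\alpha(t)$ and sum over $t\le k$. The sums converge because $U$ and $R$ are bounded. Summation by parts gives
$$\sum_{t\le k}\alpha(t)\big(U(t-1)-U(t)\big)\le\sum_{t\le k}\big(\alpha(t+1)-\alpha(t)\big)R(t).$$
Together with (5) and $\alpha\le1$, this proves the lemma. ∎

We next check that long blocks are coverable at rate close to $c$.

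**Lemma 10.** *Let $b=\log|\mathcal Y|\ge1$, and fix $c\ge0$ and distributions $q_1,\dots,q_s$ on $\mathcal Y$. Let $\mathcal F$ consist of all distributions $F$ on $\mathcal Y^s$ such that $D(F(\cdot|y_{<i})\|q_i)\le c$ for every $i$ and every $y_{<i}$ of positive probability. If $s$ exceeds a universal constant, then $\mathcal F$ is $(m,\eta)$-coverable with*
$$\eta=s^{-1/3},\qquad \log(m+1)\le s(c+\eta b).$$

*Proof.* Put $\tilde q_i=(1-\frac1s)q_i+\frac1{s|\mathcal Y|}$, $q=\bigotimes_i\tilde q_i$ and $a=\ln(s|\mathcal Y|)\ge1$. For $Y^s$ distributed according to $F\in\mathcal F$, let
$$\xi_i=\ln\frac{F(Y_i|Y_{<i})}{\tilde q_i(Y_i)}\le a.$$
Given $Y_{<i}$, the mean of $\xi_i$ is at most $c\ln2+2/s$. Its second moment is at most $a^2+1\le2a^2$, because $u\ln^2u\le1$ on $[0,1]$.

Take $\beta=1/(a\sqrt s)$ and use $e^u\le1+u+u^2$ for $u\le1$. Successive conditioning gives
$$\mathbb E\,e^{\beta\sum_i\xi_i}\le e^{\beta sc\ln2+4}.$$
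With $\Gamma=2^{sc}e^{a\sqrt s\ln s}$, Markov's inequality shows that
$$F\{x:F(x)>\Gamma q(x)\}\le e^4/s.$$

Let $\omega$ consist of $m=\lceil s\Gamma\rceil$ independent samples from $q$. Let $\mathcal C_\omega$ be the set of sampled words, and $\nu_\omega(x)$ the number of times $x$ occurs. With $F'=F\cdot1\{F\le\Gamma q\}$, define
$$\hat F(x)=\frac{\nu_\omega(x)F'(x)}{m\,q(x)},\qquad \Sigma=\sum_x\hat F(x),\qquad F_\omega=\frac{\hat F}{\max\{1,\Sigma\}}.$$
Then $\mathbb E_\omega F_\omega\le F'\le F$. Also $1-e^4/s\le\mathbb E\Sigma\le1$ and $\operatorname{Var}\Sigma\le\Gamma/m\le1/s$. Hence
$$\mathbb E_\omega\sum_xF_\omega(x)=\mathbb E\min\{1,\Sigma\}\ge1-e^4/s-s^{-1/2}.$$
Finally,
$$\log(m+1)\le\log(3s\Gamma)=sc+\log(3s)+(b+\log s)\sqrt s\ln s.$$
Since $b\ge1$, both claims follow once $s$ exceeds a universal constant. ∎

*Proof of Theorem 6.* Choose $s_0\ge64$ large enough for Lemma 10. Put $\eta=s^{-1/3}\le\frac14$ and $k=\lceil n/s\rceil\ge1/\eta$. Pad the words to length $ks$ with a constant letter, which preserves $c$-boundedness. Regard them as words of length $k$ over $\mathcal X=\mathcal Y^s$, and let $\Lambda=|\mathcal X|=2^{sb}$.

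Consider the conditional law of one block, given all the others, under any $p_j$. Its successive one-letter conditionals are mixtures of those in Definition 5. By convexity of relative entropy, it belongs to the set $\mathcal F$ of Lemma 10 associated with that block.

For $\mathcal T\subset\mathcal X^k$, define the rounded values
$$Z[\mathcal T]=\big(\lfloor\Lambda^kp_J(x^k)\rfloor\big)_{x^k\in\mathcal T}.$$
We shall choose sets $\mathcal C_k,\mathcal C_{k-1},\dots,\mathcal C_1\subset\mathcal X$ in this order, each of size at most $m$. Suppose the last $i$ of them have been chosen. For a prefix $u\in\mathcal X^{k-i}$, let $\mathcal T^u_t$ be the set of words $x^k$ that begin with $u$ and have $x_l\notin\mathcal C_l$ for at most $t$ positions $l>k-i$. This set is empty for $t<0$. Define
$$\alpha_i(t)=\min\{1,\,2^t(1+\eta)^{-i}\},$$
$$\mathcal E_i=\sum_{t\le k}\alpha_i(t)\sum_{u\in\mathcal X^{k-i}}\ \sum_{v\in\mathcal X^i}\operatorname{Ent}\big(p_J(uv)\,\big|\,Z[\mathcal T^u_t]\big).$$

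We first bound $\mathcal E_0$. The terms with $t<0$ add up to $I(J;Y^n)\le k\log\Lambda$. For $t\ge0$ we have $\mathcal T^u_t=\{u\}$. If $Z$ determines $f$ to within an interval of length $\theta$, then $\ln z\le z-1$ gives $\operatorname{Ent}(f|Z)\le\theta\log e$. Here $\theta=\Lambda^{-k}$, so
$$\mathcal E_0\le k\log\Lambda+(k+1)\log e\le4k\log\Lambda.$$

To pass from $i-1$ to $i$, write $\mathcal C=\mathcal C_{k-i+1}$ and observe that
$$\mathcal T^u_t=\bigcup_{x\in\mathcal X}\mathcal T^{ux}_{t-1}\ \cup\ \bigcup_{x\in\mathcal C}\mathcal T^{ux}_t,\qquad (1-\eta)\alpha_i(t)+\eta\,\alpha_i(t+1)\le\alpha_{i-1}(t).$$
For each $u\in\mathcal X^{k-i}$ and $v\in\mathcal X^{i-1}$, apply Lemma 9 with
$$f_x=p_J(uxv),\qquad Z^x_t=Z[\mathcal T^{ux}_t],\qquad \mathcal C=\mathcal C_\omega.$$
The random set $\mathcal C_\omega$ is the same for all pairs $(u,v)$, and the numbers $\mathbb Ef$ sum to one over these pairs. Hence some value of $\omega$ achieves
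$$\mathcal E_i\le\mathcal E_{i-1}+2\log(\Lambda+1)\le\mathcal E_{i-1}+4\log\Lambda.$$

After $k$ steps the prefix is empty, and we write $\mathcal T_t$ for the resulting sets. By (4),
$$\sum_{t\le k}\alpha_k(t)\,I\big(J;Y^n\,\big|\,Z[\mathcal T_t]\big)=\mathcal E_k\le8k\log\Lambda.$$
The interval $[2\eta k,4\eta k]\subset[0,k]$ contains at least $\eta k$ integers, and $\alpha_k(t)=1$ at each of them. For one such $t$, the function $Z=Z[\mathcal T_t]$ therefore satisfies
$$I(J;Y^n|Z)\le\frac{8\log\Lambda}{\eta}=8b\,s^{4/3}.$$
It remains to count. We have
$$|\mathcal T_t|\le\sum_{a\le t}\binom ka m^{k-a}\Lambda^a\le(m+1)^k\Lambda^t\le2^{ks(c+5\eta b)}.$$
Each rounded value has at most $\Lambda^k+1\le2^{2bks}$ possibilities. Since $ks\le n+s$, the bound on $|Z|$ follows. ∎

## 4 Measurement channels and local decoders identify at the transmission capacity

We first turn Theorem 6 into a bound on code size at finite block length. The errors enter through
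$$\Theta=(1-\lambda_1)\log\frac1{2\lambda_2}.$$

**Proposition 11.** *In the setting of Theorem 6, suppose there are tests $\tau_j:\mathcal Y^n\to[0,1]$ whose expectation is at least $1-\lambda_1$ under $p_j$, and at most $\lambda_2$ under $p_{j'}$ for all $j'\ne j$. Here $\lambda_1<1$ and $\lambda_2>0$. If $\Theta\ge17b\,s^{4/3}$, then*
$$\log N\le\log\frac2{\lambda_2}+2b(n+s)\,2^{(n+s)(c+5bs^{-1/3})}.\tag{9}$$

*Proof.* Take $Z$ from Theorem 6, and suppose that $N\ge2|Z|/\lambda_2$. Partition the messages according to the value of $Z$. At least half of them lie in classes of size at least $1/\lambda_2$.

Let $j$ be such a message, and let $\bar p_j$ be the average of the distributions in its class. The expectation of $\tau_j$ under $\bar p_j$ is at most $2\lambda_2$. Data processing applied to this test gives $D(p_j\|\bar p_j)\ge\Theta-1$. The divergence is nonnegative for all other messages, so
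$$I(J;Y^n|Z)=\frac1N\sum_jD(p_j\|\bar p_j)\ge\frac{\Theta-1}2>8b\,s^{4/3}.$$
This contradicts Theorem 6. Hence $N<2|Z|/\lambda_2$, which gives (9). ∎

We now come to the first main result.

**Theorem 12.** *For every qc-channel $\mathcal M$,*
$$C_{\rm ID}(\mathcal M)=C^0_{\rm ID}(\mathcal M)=C^{\rm sim}_{\rm ID}(\mathcal M)=C^{\rm sim,0}_{\rm ID}(\mathcal M)=C(\mathcal M)=\chi(\mathcal M).$$
*More precisely, let $b=\log|\mathcal Y|\ge1$. If $\Theta/b$ exceeds a universal constant, then*
$$\limsup_{n\to\infty}\frac1n\log\log N(n,\lambda_1,\lambda_2)\le\chi(\mathcal M)+13\,b\Big(\frac b\Theta\Big)^{1/4}.\tag{10}$$

*Proof.* The case of a single outcome is trivial. Given an ID code, set
$$p_j(y^n)=\operatorname{Tr}\rho_j(M_{y_1}\otimes\dots\otimes M_{y_n}),\qquad \tau_j(y^n)=\langle y^n|E_j|y^n\rangle.$$
Conditioning on the outcomes $y_{-i}$ leaves the $i$-th input in some state $\sigma$, however entangled $\rho_j$ may be. Thus $p_j(\cdot|y_{-i})=\mathcal M(\sigma)$. By (1), the family $(p_j)$ is $\chi(\mathcal M)$-bounded.

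Apply Proposition 11 with $s=\lfloor(\Theta/(17b))^{3/4}\rfloor$, and let $n\to\infty$. The rate exceeds $\chi(\mathcal M)$ by at most
$$5bs^{-1/3}\le5\cdot2^{1/3}\cdot17^{1/4}\,b\,(b/\Theta)^{1/4}\le13\,b\,(b/\Theta)^{1/4}.$$
This proves (10). Letting $\lambda_2\to0$ gives $C_{\rm ID}(\mathcal M)\le\chi(\mathcal M)$. The chain (2) and the inequality $C(\mathcal M)\ge\chi(\mathcal M)$ give the equalities. ∎

Only the error of second kind has to tend to zero in this converse. The error of first kind can be any fixed number below one.

The second main result applies to arbitrary channels, including those whose Holevo capacity is not additive.

**Theorem 13.** *For every quantum channel $\mathcal N$,*
$$\sup_{w,r}\,C^{(w,r)}_{\rm ID}(\mathcal N)=C(\mathcal N),\qquad C^{(0,r)}_{\rm ID}(\mathcal N)=\max_{\mathcal K}\chi(\mathcal K\circ\mathcal N),$$
*where $\mathcal K$ ranges over measurements on $B$ with $r$ outcomes.*

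*Moreover, fix $r$, $\lambda_1<1$ and $\gamma>0$, and let $\lambda_2=2^{-\gamma n}$. Then $\limsup_n\frac1n\log\log N\le C(\mathcal N)$ holds even for $(w,r)$-local decoders with $w=o(n)$.*

*Proof.* We start with the converse. Fix $\epsilon>0$ and $s\ge s_0$. Cut $[n]$ into intervals of length $\ell=\lceil(w+1)/\epsilon\rceil$, and treat the outcomes in each interval as one letter. If the last interval is shorter, pad its letter with constants.

For an interval $P$, let $P'$ and $P''$ be the positions of $P$ at distance greater than $w$ and greater than $2w$, respectively, from $[n]\setminus P$. Then $|P\setminus P''|\le4w$. The POVMs indexed outside $P$ act trivially on $B_{P'}$, while those indexed in $P''$ act only on $B_{P'}$.

Conditioning on all outcomes outside $P$ therefore leaves $B_{P'}$ in a state $\mathcal N^{\otimes|P'|}(\sigma)$ for some input $\sigma$. The outcomes in $P''$ result from a fixed measurement of this state. By (1) and the Holevo bound, there is a fixed distribution $q''$ from which their conditional law has divergence at most
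$$\chi(\mathcal N^{\otimes|P'|})\le\ell\,C(\mathcal N).$$
Extend $q''$ by uniform distributions on $P\setminus P''$, and by point masses on any padding. By the chain rule, the output distributions of the code form a $c$-bounded family on $\lceil n/\ell\rceil$ letters, with
$$c=\ell\,C(\mathcal N)+4w\log r,\qquad b=\ell\log r.$$

If $\Theta\ge17\ell s^{4/3}\log r$, Proposition 11 now gives
$$\limsup_{n\to\infty}\frac1n\log\log N\le C(\mathcal N)+(4\epsilon+5s^{-1/3})\log r.\tag{11}$$
For fixed $w$, the condition on $\Theta$ holds once $\lambda_2$ is small enough. For $w=o(n)$ and $\lambda_2=2^{-\gamma n}$, it holds for all large $n$. In that case (9) still implies (11), because $\ell=o(n)$ and $\log(2/\lambda_2)=O(n)$. Letting $\epsilon\to0$ and $s\to\infty$ proves both upper bounds by $C(\mathcal N)$.

For $w=0$, the conditional law of the $i$-th outcome is an output of $\mathcal K_i\circ\mathcal N$, where $\mathcal K_i$ is the $i$-th measurement. Proposition 11 then applies directly, with $c=\max_{\mathcal K}\chi(\mathcal K\circ\mathcal N)$.

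For achievability, fix finitely many states on $A^\ell$ and a measurement on $B^\ell$. They define a classical channel $W$. Theorem 1 supplies ID codes of rate $C(W)/\ell$, whose decoders are $(\ell-1,r)$-local when the measurement has $r$ outcomes. For $\ell=1$, optimizing the states and the measurement gives the second formula. For large $\ell$, take the code words and decoder of a good transmission code for $\mathcal N$. By Fano's inequality, $C(W)/\ell$ then comes arbitrarily close to $C(\mathcal N)$. ∎

The two capacity formulas also hold with zero-entropy encoders. The conversion in [4, Section 4] only replaces the code states and appends a constant number of channel uses that the decoder ignores, so it preserves locality.

## 5 Examples and further analysis

For a rank-one POVM, each outcome leaves a purifying reference system in a pure state. Hence $C_E(\mathcal M)=\log|A|$, and both bounds in (3) equal $\log|A|$. Theorem 12 replaces this by $\chi(\mathcal M)$, which is also known as the informational power of the measurement [17].

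**Example 14.** The known values of the informational power [17, 18] give all identification capacities of the standard qubit measurements.

| Measurement | Upper bound (3) | All capacities in (2) |
|---|---|---|
| Trine | $1$ | $\log\frac32$ |
| BB84 (four outcomes) | $1$ | $\frac12$ |
| Tetrahedral | $1$ | $\log\frac43$ |
| Six-state | $1$ | $\frac13$ |

In high dimension, the gap to (3) can be nearly as large as the dimension permits.

**Example 15.** *For every $d\ge2$ there is a qc-channel $\mathcal M$ on $\mathbb C^d$ with*
$$C_{\rm ID}(\mathcal M)<1,\qquad C_E(\mathcal M)=\log d,\qquad C_{\rm ID}(\mathcal M\otimes\mathrm{id}_2)=\log d+2.$$
*Thus one noiseless qubit per use can raise the identification capacity by an unbounded amount.*

*Proof.* Take a finite weighted 2-design of pure states $\phi_y$ with weights $q(y)$, which exists by Carathéodory's theorem. Let $M_y=d\,q(y)\phi_y$. As in [19], every input satisfies
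$$D(\mathcal M(\rho)\|q)\le\log\Big(d^2\sum_yq(y)(\operatorname{Tr}\rho\phi_y)^2\Big)=\log\frac{d(1+\operatorname{Tr}\rho^2)}{d+1}\le\log\frac{2d}{d+1}.$$
Theorem 12 gives $C_{\rm ID}(\mathcal M)<1$.

For $\mathcal M\otimes\mathrm{id}_2$, the maximally entangled input attains $C_E=\log d+2$ and has coherent information $1$. The last equality therefore follows from [11, 12]. ∎

Finally, we show that accurate approximation of the outputs could not have given Theorem 12.

**Proposition 16.** *There is a universal constant $\zeta>0$ with the following property. For any rank-one POVM on $A$ with $|A|\ge2$, at least $\frac12e^{\zeta|A|^n}$ balls of total variation radius $\frac1{16}$ are needed to cover the outputs of $\mathcal M^{\otimes n}$.*

*Proof.* Put $d=|A|^n$, and write the elements of the product POVM as $d\,q(y)|u_y\rangle\langle u_y|$ with unit vectors $u_y$. Let $p_\psi$ be the output for a uniformly random unit vector $\psi$, so that $\mathbb Ep_\psi=q$. Since $\Pr\{d|\langle u_y|\psi\rangle|^2>t\}=(1-t/d)^{d-1}$,
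$$\mathbb E\,\tfrac12\|p_\psi-q\|_1=\int_1^d(1-t/d)^{d-1}\,{\rm d}t=(1-1/d)^d\ge\tfrac14.$$
For any fixed distribution $p$, Jensen's inequality gives $\|p-q\|_1\le\mathbb E\|p-p_\psi\|_1$. The triangle inequality then implies $\mathbb E\frac12\|p_\psi-p\|_1\ge\frac18$.

This distance is a 1-Lipschitz function of $\psi$. By concentration on the sphere [20], it is at most $\frac1{16}$ with probability at most $2e^{-\zeta d}$. A union bound over the centres of the balls completes the proof. ∎

## 6 Conclusions

We have determined all four identification capacities of every qc-channel. They equal its Holevo capacity, which rules out the candidates suggested in [4] for separating simultaneous identification from transmission. For an arbitrary channel, the transmission capacity is also the exact limit for finite-range decoders. In both settings the encoder may use any pure or mixed entangled states.

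We do not claim a strong converse: the bound (10) approaches the capacity only as $\lambda_2\to0$, and its exponent $1/4$ has not been optimized. The equality $C^{\rm sim}_{\rm ID}(\mathcal N)=C(\mathcal N)$ for every channel also remains open. By Theorems 12 and 13, a counterexample would need both a channel with non-classical output and decoders outside every fixed class of Definition 4.
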